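\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem*{cor-no-num}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{df}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
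\newcommand{\cS}{\mathcal{S}}
\newcommand{\bfk}{\mathbf{k}}
\renewcommand{\H}{{\rm H}}
\newcommand{\M}{{\rm M}}
\newcommand{\Ar}{{\rm A}}
\newcommand{\T}{{\rm T}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\irr}{\Delta_{\rm irr}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Cohomological invariants of $\sM_{3,n}$]{Cohomological invariants of $\sM_{3,n}$ via graphs and cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cohomological invariants of the moduli stack $\sM_{3,n}$ for $1\le n\le 7$, over an algebraically closed field of characteristic not $2$. They are dual to an explicit finitely generated group, presented by graphs. This range is optimal: in characteristic zero, for every $n\ge 8$ and every prime $\ell$, there are infinitely many mod $\ell$ invariants of degree $14$.

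We also show that the invariants of $\mathrm{Sp}_6(2)$ found by Di Lorenzo exhaust the mod $2$ invariants of $\sM_{3,1}$, over every field of characteristic not $2$.
\end{abstract}
\maketitle

\section*{Introduction}
A cohomological invariant of an algebraic stack assigns to each of its points a Galois cohomology class, or more generally an element of a cycle module. The notion is due to Serre for classifying stacks \cite{GMS} and to Pirisi in general \cite{Pir}.

Let $\bfk$ be a field of characteristic not $2$. The main theorem of Di Lorenzo's paper \cite{DL} states that, for every cycle module $\M$ annihilated by $2$,
\begin{equation}\label{eq:DL}
\Inv^\bullet(\sM_{3,n},\M)\supset \M^\bullet(\bfk)\langle 1,\widetilde w_2,f_3,\widetilde w_4,\widetilde w_6\rangle .
\end{equation}
The module on the right is free, the subscripts are degrees, and the generators come from $\mathrm{Sp}_6(2)$ through level two structures. This lower bound does not depend on $n$, and it leaves the following open.

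\begin{question}
What is the whole module $\Inv^\bullet(\sM_{3,n},\M)$? Is it finitely generated?
\end{question}

In Definition~\ref{df:weight} we introduce finitely generated abelian groups $\T_d(n)$. The first ones are $\ZZ$, $0$, $\ZZ/2$, for $d=0,1,2$. For $d\ge3$ the generators are the connected graphs with first Betti number three, $n$ legs and $d$ edges, and there are four kinds of explicit relations. These groups vanish for $d>n+6$.

\begin{thm-no-num}[Theorems~\ref{thm:upper} and \ref{thm:main}]
Assume that $\operatorname{char}(\bfk)\ne2$ and $1\le n\le7$. If $\bfk$ is algebraically closed and $m$ is invertible in $\bfk$, then for every $d$
\[
\Inv^d(\sM_{3,n},\ZZ/m)\simeq\Hom(\T_d(n),\ZZ/m).
\]
For arbitrary $\bfk$, and $\M$ annihilated by $m$, the module $\Inv^\bullet(\sM_{3,n},\M)$ has a finite filtration whose $d$-th graded piece embeds in $\Hom(\T_d(n),\M^{\bullet-d}(\bfk))$.
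\end{thm-no-num}

With one more point, no finite description is possible.

\begin{thm-no-num}[Theorem~\ref{thm:infinite}]
Let $\bfk$ be algebraically closed of characteristic zero and let $\ell$ be any prime. For $n\ge8$ the group $\Inv^{14}(\sM_{3,n},\ZZ/\ell)$ is infinite. Hence, for $n\ge1$, the group $\Inv^\bullet(\sM_{3,n},\ZZ/\ell)$ is finite if and only if $n\le7$.
\end{thm-no-num}

We can also tell when \eqref{eq:DL} is sharp.

\begin{cor-no-num}[Corollaries~\ref{cor:one} and \ref{cor:real}]
For $n=1$ the inclusion \eqref{eq:DL} is an equality, over every field of characteristic not $2$. If $\bfk$ is algebraically closed, the dimension of $\Inv^\bullet(\sM_{3,n},\ZZ/2)$ for $n=2,\dots,7$ is at least $9$, $19$, $56$, $220$, $1133$, $7092$ respectively.
\end{cor-no-num}

Some cases remain open. For $2\le n\le7$ and a general base field, we show that the mod $\ell$ upper bound is attained only after a finite extension (Corollary~\ref{cor:free}). We do not know whether the second theorem holds in positive characteristic. The stacks $\sM_3$ and $\mathscr A_3$ are not considered here.

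\subsection*{Strategy of proof}
Taking residues along the boundary of $\overline{\sM}_{3,n}$ until they become constant, we attach to an invariant a function on graphs. Linear systems of plane quartics and cubics show that for $n\le7$ these functions detect all invariants. Conversely, given a function satisfying our relations, we integrate it one node at a time. At each step the obstruction lives in codimension two, and we show that it vanishes.

The bound on $n$ comes from quartics made of a line and a cubic. The cubic carries up to $n+3$ special points, and with eleven points the cusp form of weight $12$ appears. We use fibers with complex multiplication to produce infinitely many unramified classes on the corresponding Kuga--Sato variety, and then we integrate them to $\sM_{3,8}$.

\subsection*{Relation with other works}
The closest works are \cite{DL}, whose classes we use in degrees two and three and in Corollary~\ref{cor:one}, and the computation of the low degree invariants of $\sM_3$ by Di Lorenzo and Pirisi \cite{DLP2}. Bounding invariants by stratifying a discriminant is the method used for hyperelliptic curves, see \cite{DLP}.

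Our relation (W2) is a balancing condition in the sense of \cite{FS}, and graphs describe the top weight rational cohomology of $\sM_{g,n}$ in a similar way \cite{CGP}. The threshold $n=8$ agrees with the theorem of Canning, Larson, Payne and Willwacher that, for $g\ge1$, the stack $\sM_{g,n}$ has polynomial point count exactly when $3g+2n<25$ \cite{CLPW}. The same cusp form is responsible for it.

The use of Galois actions and $p$-adic Hodge theory to prove non-divisibility goes back to Bloch and Esnault \cite{BE}. It led to varieties with infinite Chow groups mod $\ell$ \cite{Sch2,Tot,Sca}. Combining complex multiplication cycles with Chebotarev's theorem is an idea of Schoen \cite{Sch1}. Lemma~\ref{lm:HT} is a variant of results in \cite{BE,FKW}, and we claim no novelty for it.

\subsection*{Structure of the paper}
Section~\ref{sec:coh} collects some tools about cycle modules. In Section~\ref{sec:graphs} we define $\T_d(n)$ and prove the upper bound. Section~\ref{sec:seven} shows that the bound is attained, and Section~\ref{sec:eight} deals with $n\ge8$.

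\subsection*{Notation and assumptions}
Throughout, $\operatorname{char}(\bfk)\neq2$, $n\ge1$, and $\M$ is a cycle module \cite{Ros} annihilated by an integer $m$ invertible in $\bfk$. We write $\H$ for the cycle module $\H^q(K)={\rm K}^{\rm Mil}_q(K)/m=\H^q_{\text{\rm\'et}}(K,\mu_m^{\otimes q})$, see \cite{Voe}. Invariants with coefficients in $\H$ are denoted $\Inv^\bullet(-,\ZZ/m)$. A class is \emph{constant} if it comes from $\M(\bfk)$.

\section{Cohomological invariants}\label{sec:coh}
\subsection{Residues and cocycles}
For a scheme $X$, let $C^p(X,\M)=\bigoplus_{x\in X^{(p)}}\M(\bfk(x))$ be Rost's complex, with differential $\partial$. Let $\Ar^p(X,\M^q)$ be the cohomology of the summand that starts with $\M^q$. These groups extend to quotient stacks by equivariant approximation, and $\Inv=\Ar^0$ on smooth quotient stacks \cite{Pir,DLP}. We use the following standard facts from these papers and \cite{Ros}.

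\begin{itemize}
\item The group $\Ar^p$ does not change if we remove a closed subset of codimension $\ge p+2$. Homotopy invariance and the projective bundle and blow-up formulas hold.
\item An invariant of the complement of a smooth divisor has a residue, which is an invariant of the divisor. It extends if and only if the residue is zero. Residues commute with pullbacks, up to the multiplicity of the divisor, and residues along transversal divisors anticommute.
\item Pullback along a $\GL_r$-torsor identifies the invariants of the base with the $\GL_r$-invariant ones of the total space.
\item The map $\M(K)\to\M(K(X))$ is injective if $X$ has a smooth $K$-point.
\end{itemize}

By a \emph{cochain of degree $q$} on a variety $X$ we mean an element $c\in C^1(X,\M)$ with components in $\M^{q-1}$. Its \emph{obstruction} is $\omega=\partial c$, and $c$ is a \emph{cocycle} if $\omega=0$. The next lemma applies to cocycles and also to obstructions.

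\begin{lm}\label{lm:branch}
Let $\omega\in C^p(X,\M)$ satisfy $\partial\omega=0$. Let $W$ be the normalization of its support and $\xi\in W$ a point of codimension one. If $W\to X$ is injective on the geometric points over the image of $\xi$, then $\omega$ has no residue at $\xi$.
\end{lm}
\begin{proof}
The component of $\partial\omega$ at the image of $\xi$ is the corestriction of this residue along a purely inseparable extension. Such a corestriction is injective, as $m$ is invertible in $\bfk$.
\end{proof}

Cocycles can be pushed forward along proper birational morphisms. If $X$ is smooth, a cocycle $c$ is Zariski locally of the form $\partial\alpha$ \cite[Theorem 6.1]{Ros}. So if $Y$ is smooth in codimension one and $f\colon Y\to X$ does not land in the support of $c$, the local formula $f^*c=\partial(f^*\alpha)$ defines a cocycle on $Y$.

\subsection{Linear systems}
For $\bfk$ algebraically closed, call a smooth variety $P$ \emph{acyclic} if $\Ar^0(P,\H^q)=0$ for $q\ge1$ and $\Ar^1(P,\H^q)=0$ for $q\ge2$. This property is preserved by taking projective bundles and by removing subsets of codimension $\ge3$. It is also preserved by blowing up a smooth center of codimension two whose components have only constant invariants.

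\begin{lm}\label{lm:conf}
The variety of configurations of $s$ points and $t$ subschemes of length two in $\PP^2$, all disjoint, is acyclic.
\end{lm}
\begin{proof}
It is the complement of a closed subset $N$ of codimension two in $\overline P=(\PP^2)^s\times\operatorname{Hilb}^2(\PP^2)^t$, which is an iterated projective bundle. Away from codimension two in $N$, the components of $N$ are disjoint and isomorphic to iterated projective bundles. Hence $\Ar^0(N,\H)$ is generated by their fundamental classes. By the localization sequence, we only need these to be independent in $\operatorname{CH}^2(\overline P)/m$. Ordering the points of each subscheme and pushing forward to $(\PP^2)^{s+2t}$, we get sums over disjoint sets of diagonals. The diagonals $h_i^2+h_ih_j+h_j^2$ are independent.
\end{proof}

\begin{lm}\label{lm:linear}
Let $\varphi\colon\mathcal W\to\mathcal E$ be a map of vector bundles on a smooth variety $P$. Let $Z\subset\PP(\mathcal W)$ be the scheme of lines in its kernel, and assume that $Z$ is integral and dominates $P$.
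\begin{enumerate}
\item If $P$ has only constant invariants, a class in $\M(\bfk(Z))$ with no residue along the divisors of $Z$ is constant.
\item Suppose that $P$ is acyclic and that $\varphi$ is surjective at the image of every point of codimension $\le1$ of $Z$. Then every $\H$-valued cocycle $c$ of degree $q\ge2$ on $Z$ equals $\partial\alpha$ for a unique $\alpha$. If $\GL_r$ acts on these data and $c$ is invariant, so is $\alpha$.
\end{enumerate}
\end{lm}
\begin{proof}
Away from codimension two in $P$ the kernel of $\varphi$ is a subbundle, and $Z$ is its projectivization. This gives (1).

In (2), the locus where $\varphi$ is not surjective has preimage of codimension $\ge2$ in $Z$, and the fibers jump over it. So it has codimension $\ge3$ in $P$. Over its complement $Z$ is a projective bundle $Z^\circ$, which is acyclic. This gives $\alpha$. Its two pullbacks to $\GL_r\times Z^\circ$ differ by an element of $\Ar^0(\GL_r\times Z^\circ,\H^q)=\Ar^0(Z^\circ,\H^q)\oplus\Ar^0(Z^\circ,\H^{q-1})=0$.
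\end{proof}

For $j\le2$ and $n+3j\le14$, let $Z_j(n)$ be the variety of tuples $(C,p_1,\dots,p_j,x_1,\dots,x_n)$, where $C$ is a plane quartic, the points are distinct and lie on $C$, and the $p_i$ are singular. It is flat over the smooth variety of tuples $(C,p_1,\dots,p_j)$ with integral generic fiber. So it is integral, and it is of the form above, over a configuration space of points of $\PP^2$.

\section{Graphs and boundary strata}\label{sec:graphs}
\subsection{Weights}
By a \emph{graph} we mean the dual graph of a stable $n$-pointed curve of genus three, with a total order on its edges. It is \emph{rational} if all its vertices have genus zero. A \emph{tadpole} is a loop at a trivalent vertex of genus zero. A \emph{bubble} consists of two trivalent vertices of genus zero joined by two edges.

Let $S$ be a proper non-empty subset of the half-edges (legs included) at a vertex of a rational graph $\Gamma$. We write $\Gamma_S$ for the graph obtained by moving $S$ to a new vertex, joined to the old one by a new last edge. If $S$ or its complement is a singleton, then $\Gamma_S$ is unstable, and we set $w(\Gamma_S)=0$ below.

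\begin{df}\label{df:weight}
For $d\ge3$, a \emph{weight of degree $d$} with values in an abelian group $A$ is a function $w$ on the isomorphism classes of rational graphs with $d$ edges, such that:
\begin{enumerate}[label=(W\arabic*)]
\item reordering the edges multiplies $w$ by the sign of the permutation;
\item if $\Gamma$ has $d-1$ edges, then $w(\Gamma_S)=\sum_{\{i,j\}\subset S}w(\Gamma_{\{i,j\}})$ for all $S$ as above;
\item $w$ vanishes on graphs that contain a tadpole or a bubble;
\item if $\Gamma$ has $d+1$ edges and contains a bubble attached by two non-separating edges $e,e'$, then $w(\Gamma/e)=w(\Gamma/e')$.
\end{enumerate}
Let $\T_d(n)$ be the abelian group with these generators and relations, so that weights are the elements of $\Hom(\T_d(n),A)$. Set $\T_0(n)=\ZZ$, $\T_1(n)=0$ and $\T_2(n)=\ZZ/2$.
\end{df}

When $\Gamma$ is understood we write $w_S$ and $w_{ij}$. By (W2) we have $\sum_{j\ne i}w_{ij}=0$ for each $i$. In particular the three splittings of a four-valent vertex add up to zero, which is the \emph{IHX relation}. The next lemma shows that no sign is needed in (W4).

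\begin{lm}\label{lm:two}
If $w$ satisfies {\rm(W1)} and {\rm(W2)}, then $2w$ vanishes on graphs with a loop or with two parallel edges.
\end{lm}
\begin{proof}
Two parallel edges, or two loops at one vertex, are exchanged by an automorphism. It remains to treat a loop, with half-edges $a^\pm$, adjacent to an edge that is not a loop. Contracting that edge, we write the graph as $\Gamma_S$ with $a^\pm\notin S$. Then $w_S=w_{S\cup\{a^+\}}-\sum_{i\in S}w_{ia^+}$, and the graphs on the right have parallel edges.
\end{proof}

Let $\sfR_j$ be the graph with one vertex, of genus $3-j$, and $j$ loops. A \emph{collision} moves two half-edges at a vertex, not belonging to the same loop, to a new trivalent vertex of genus zero. A graph is \emph{elementary} if it is obtained from $\sfR_2$ or $\sfR_3$ by successive collisions at the original vertex, which we call the \emph{main vertex}.

\begin{lm}\label{lm:cherry}
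Let $w$ satisfy {\rm(W1)} and {\rm(W2)} on the graphs obtained by expanding a given vertex of genus zero into a tree with $q\ge1$ edges. If $w$ vanishes whenever two of the original half-edges lie on one trivalent vertex, then $w=0$. In particular, a weight is determined by its values on elementary graphs.
\end{lm}
\begin{proof}
Apply (W2) to the set $S$ of original half-edges at a leaf of the tree. For the last claim, note that every rational graph contracts to $\sfR_3$, and use induction and the vanishing on tadpoles.
\end{proof}

\begin{lm}\label{lm:Tone}
The group $\T_d(1)/2$ is zero for $d=5,7$ and has order at most two for $d=3,4,6$.
\end{lm}
\begin{proof}
We name five graphs without legs. The graph $\mathsf B$ has two vertices and four parallel edges, and $\Theta$ has two vertices, three parallel edges and a loop. The graph $\mathsf K$ is the tetrahedron, and $\mathsf E$ is $\mathsf K$ with one edge contracted. Finally $\mathsf L$ is a triangle with one doubled side and a loop at the opposite vertex. Let $w$ be a weight mod $2$. We only need elementary graphs without tadpoles or bubbles, and for $d=3$ there is just $\sfR_3$.

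For $d=4$ the leg is inside one of three loops, or at the five-valent vertex of $\Theta$. Call these graphs $\Gamma_1$ and $\Gamma_2$. The relation $\sum_jw_{ij}=0$, for $i$ a half of a loop of $\sfR_3$, reads $w(\Gamma_1)+4w(\Gamma_2)=0$. So $w(\Gamma_1)=0$.

For $d=5$ the leg is inside a parallel edge of $\Theta$, at the four-valent vertex of $\mathsf E$, or inside the loop of $\Theta$. The first graph occurs three times in the IHX relation for $\Theta$ with the leg at its trivalent vertex. The second occurs three times in the IHX relation at the unmarked vertex of $\mathsf B$. So $w$ vanishes on both. It vanishes on the third by $\sum_jw_{ij}=0$, for $i$ a half of the loop of $\Gamma_2$.

For $d=6$ the leg is at a vertex of $\mathsf K$, inside the simple edge of $\mathsf E$, inside a doubled edge of $\mathsf E$, or inside a doubled edge of $\mathsf L$. The last three values are zero:
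\begin{itemize}
\item for the simple edge of $\mathsf E$, use IHX for $\mathsf E$ with the leg at a trivalent vertex, where the other two terms are equal;
\item for a doubled edge of $\mathsf E$, take $\mathsf E$ with the leg at the four-valent vertex, with doubled edges $a,a'$ and $b,b'$, and use $w_{\{a,a',b\}}=w_{aa'}+w_{ab}+w_{a'b}=0$;
\item for $\mathsf L$, take $\Theta$ with the leg inside a parallel edge, with another parallel edge $b$ and loop $a$, and use $w_{\{a^+,a^-,b\}}=w_{a^+a^-}+w_{a^+b}+w_{a^-b}=0$.
\end{itemize}

For $d=7$ the leg is inside an edge of $\mathsf K$. This graph occurs three times in the IHX relation for $\mathsf K$ with the leg at a vertex.
\end{proof}

\subsection{Residues along strata}
A \emph{pair} on a curve is a subscheme of length two, possibly non-reduced. A \emph{marking} is a marked point or a marked pair. Let $\sV(h,s,t)$ be the stack of smooth curves of genus $h$ with $s\ge1$ points and $t$ pairs, all disjoint. For a graph $\Gamma$ set
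\[
\sV_\Gamma=\prod_v\sV(h_v,s_v,t_v),
\]
where the vertex $v$ has genus $h_v$, $t_v$ loops and $s_v$ other half-edges. Thus $\sV_{\sfR_j}=\sV(3-j,n,j)$, and $\sV_{\sfR_0}=\sM_{3,n}$.

We write $\irr$ for the boundary divisor of irreducible nodal curves, which corresponds to adding a loop. A collision corresponds to a divisor where two markings meet. It replaces $(s,t)$ with $(s-1,t)$, $(s+1,t-1)$ or $(s+3,t-2)$. So it lowers $s+2t$ by one and does not increase $2s+3t$. If $n\le7$ and $\Gamma$ contracts to $\sfR_2$, then a vertex of genus one has $2s+3t\le20$, because $s\le n+3$, $n+1$, $n$ for $t=0,1,2$.

\begin{lm}\label{lm:residue}
If $\Gamma$ is obtained from $\Gamma'$ by contracting the last edge, the residue defines a map $\Inv(\sV_\Gamma)\to\Inv(\sV_{\Gamma'})$.
\end{lm}
\begin{proof}
Enlarge $\sV_\Gamma$ by allowing one more node, away from the markings, with dual graph $\Gamma'$. We get a smooth quotient stack in which the new locus is a smooth divisor. As $n\ge1$, an automorphism of $\Gamma'$ that fixes every edge can only reverse loops. So this divisor is $\sV_{\Gamma'}$, except that when the new edge is a loop, the corresponding pair must be reduced.

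In that case allow a cusp as well. The normalization of the divisor of singular curves is then $\sV_{\Gamma'}$, mapping to it by pinching the pair. In the local model $y^2=x^3+ax^2+bx+c$, it is given by writing the cubic as $(x-r)^2(x-r')$. This map is injective on geometric points, so by Lemma~\ref{lm:branch} the residue extends across $r=r'$.
\end{proof}

Iterating, we get maps $\partial_{\Gamma'}\colon\Inv(\sV_\Gamma)\to\Inv(\sV_{\Gamma'})$ whenever $\Gamma$ is obtained by contracting the last few edges of $\Gamma'$. They are alternating in those edges.

\begin{lm}\label{lm:order}
Let $C$ be a smooth projective curve of genus $\le1$ over a field $K$, with a $K$-point, and let $U\subset C$ be dense and open. Then $\Inv(\Sym^2U)\to\Inv(U\times U)$ is injective.
\end{lm}
\begin{proof}
The double cover splits at the generic points of $\Sym^2C\smallsetminus\Sym^2U$, so a class in the kernel extends to $\Sym^2C$. This is a projective bundle over $\Pic^2(C)$, and $C\times C\to\Pic^2(C)$ has a section.
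\end{proof}

In particular $\Inv(\sV(0,s,t))\subset\Inv(\sM_{0,s+2t})$. Since $\overline{\sM}_{0,N}$ is smooth, projective and rational, for $\Gamma$ rational an invariant of $\sV_\Gamma$ with no residues is constant. In positive genus a single residue suffices.

\begin{prop}\label{prop:detect}
Let $(h,s,t)$ be $(3,n,0)$ or $(2,n,1)$ with $n\le7$, or let $h=1$ and $2s+3t\le20$. An invariant of $\sV(h,s,t)$ with no residue along $\irr$ is constant.
\end{prop}
\begin{proof}
For $j=0,1$, normalizing at the marked singular point, if any, gives a rational map $Z_j(n)\dashrightarrow\sV(3-j,n,j)$. Over a dense open substack it is the bundle of projective frames for the canonical embedding. It is defined in codimension one, except along the divisor where $C$ has one more node, which maps to $\irr$. So Lemma~\ref{lm:linear}(1) settles $h=2,3$.

For $h=1$, let $\sG\to\overline{\sM}_{1,1}$ be the smooth locus of the universal curve. We first show that the fiber power $\sG^r$ has only constant invariants for $r\le9$. Using zero sections, we may take $r=9$. Consider the variety of plane cubics with nine distinct points $x_i$. Away from codimension two the cubic is integral, at worst nodal, and smooth at the $x_i$. Take $x_1$ as origin and define $y$ by $\Ocal(2x_1+y)=\Ocal(1)$. Then $(x_2,\dots,x_9,y)$ is a map to $\sG^9$, which is generically a bundle of projective frames. Lemma~\ref{lm:linear}(1) applies again.

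We now use induction on $s+2t$. The residues of our invariant along collisions have no residue along $\irr$, so they are constants. We claim that they vanish. Order the pairs and pull back to $\sG^{s+2t}$, forgetting the origin. We get a relation $\sum c_{ij}[x_i=x_j]=0$ in $\Ar^1$, where the $c_{ij}\in\M(\bfk)$ include our constants.

Let $W$ be the variety of Weierstrass equations $y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6$, at worst nodal, with two smooth affine points $p,p'$. Map $W$ to $\sG^{s+2t}$ by setting $x_i=p$ and $x_j=p'$ and putting the other points at the origin. The line bundles of the other diagonals become trivial. So $c_{ij}$ is the residue of an invariant of $W\smallsetminus\{p=p'\}$. Up to codimension two, this variety is an affine bundle over $\Aff^2\times\Aff^2$. Hence $c_{ij}=0$.

Our invariant therefore extends to irreducible, at worst nodal curves with arbitrary markings in the smooth locus. On smooth curves it is constant along the pencils $|D|$, for $D$ a pair. So it is determined by its restriction to the locus where every pair contains $x_1$. This locus is $\sG^{s+t-1}$, and $s+t-1\le9$.
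\end{proof}

\subsection{Tacnodes}
Let $\beta\in\Inv(\sV(h,s,t))$, with $h\le1$, and let $D,D'$ be two of the pairs. Write $\gamma(y_1,y_2,y_3)$ for the residue of $\beta$ along the collision $D=y_1+y_2$, $D'=y_1+y_3$. A discrete valuation is \emph{tacnodal} if it is centered at the generic point of the locus $D=D'$, and both points of $D'$ approach those of $D$ to first order. An example is the exceptional divisor of the blow-up of that locus.

\begin{lm}\label{lm:tacnode}
Suppose that $\gamma$ has no residue along the diagonals $y_i=y_j$. Then the residue of $\beta$ at a tacnodal valuation is the pullback of
\[
\cores\gamma(y_1,y_2,y_2)\in\Inv(\sV(h,s,t-1)),
\]
where the corestriction is along $(y_1,y_2)\mapsto y_1+y_2$.
\end{lm}
\begin{proof}
On the henselization at the generic point of $D=D'$, take the \'etale double cover that orders $D=y_1+y_2$ and $D'=y_1'+y_2'$ compatibly. Let $f$ be an equation of $y_1=y_1'$. Then $\beta-\cores(\{f\}\cdot\gamma(y_1,y_2,y_2'))$ is unramified, and $f$ has valuation one.
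\end{proof}

Suppose that $\beta$ lives on $\sV_{\Gamma_0}$ for an elementary graph $\Gamma_0$. Performing the collisions $y_1=y_1'$ and $y_2=y_2'$ creates a bubble, attached by edges $e,e'$. Let $\Gamma$ be obtained from this graph by expanding the main vertex. Restriction to a boundary divisor commutes with residues along transversal ones. Hence, whenever the right-hand sides below are constant,
\begin{equation}\label{eq:bubble}
\partial_\Gamma\,\gamma(y_1,y_2,y_2)=\pm\partial_{\Gamma/e'}\beta,\qquad
\partial_\Gamma\,\gamma(y_2,y_1,y_1)=\pm\partial_{\Gamma/e}\beta .
\end{equation}

\subsection{The upper bound}
Filter $\Inv(\sM_{3,n},\M)$ as follows. Let $F_d=\ker\partial_{\sfR_{d+1}}$ for $d\le2$. For $d\ge3$, let $F_d$ be the intersection of the kernels of the $\partial_\Gamma$, for $\Gamma$ rational with $d+1$ edges. Then $F_{n+6}$ is everything.

\begin{thm}\label{thm:upper}
For $1\le n\le7$, iterated residues embed $F_d/F_{d-1}$ in $\Hom(\T_d(n),\M^{\bullet-d}(\bfk))$.
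\end{thm}
\begin{proof}
Let $\alpha\in F_d$. For $d\le2$ the class $c=\partial_{\sfR_d}\alpha$ is constant by Proposition~\ref{prop:detect}. If $d=2$, then $2c=0$ by alternation. If $d=1$, we apply the residue theorem to two families over $\PP^1$, with generic coefficients, that meet the boundary only at general points of $\irr$. A pencil of quartics through $n$ points gives $27c=0$. The family $y^2=f_\tau(x)$, with $f_\tau$ an octic that is quadratic in $\tau$ and with sections $(x_i,y_i(\tau))$ where $y_i$ is linear, gives $28c=0$. So $c=0$.

For $d\ge3$ the classes $w(\Gamma)=\partial_\Gamma\alpha$ are constant, and they all vanish exactly when $\alpha\in F_{d-1}$. We must check that $w$ is a weight, and (W1) is clear.

For (W2), restrict $\partial_\Gamma\alpha$ to the factor $\sM_{0,N}$ of the given vertex, at the generic point of the other factors. Put a point not in $S$ at infinity. On $\Aff^{N-1}$ our class differs from $\sum\{x_i-x_j\}w_{ij}$ by an unramified class. Now take the residue along the blow-up of the locus where the points of $S$ coincide.

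For (W3), we show that $\partial_\Gamma\alpha=0$ for every rational $\Gamma$ with a tadpole or a bubble, whatever its number of edges. A tadpole corresponds to the divisor where a pair becomes non-reduced, and there is no residue there by Lemma~\ref{lm:residue}. Take a bubble with edges $a,a'$ and outer half-edges $e,e'$. One of the latter, say $e'$, belongs to an edge. Contracting that edge and $a'$ turns $a$ into a loop, with pair $D=a^++a^-$. Then $\pm\partial_\Gamma\alpha$ is the residue at $a^-=e$ of a residue along $a^+=e$. We may order the other pairs by Lemma~\ref{lm:order}. The line $\{D\ni e\}\subset\Sym^2\PP^1$ is then the only polar divisor through the point $2e$, so Lemma~\ref{lm:branch} gives the vanishing.

For (W4), let $\beta=\partial_{\sfR_3}\alpha$ and let $\gamma$ be as in Lemma~\ref{lm:tacnode}. Its hypothesis holds by the previous paragraph. Take a generic rational curve with $n$ points, a pair, and two more points $y_1,y_2$. Glue $y_1$ to $y_2$ and smooth the node as $xy=\tau$. Pull $\partial_{\sfR_2}\alpha$ back to the relative Hilbert scheme of pairs of this family.

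Near a general pair supported at the node, the Hilbert scheme has coordinates $(\lambda,\mu,\tau)$, the pair being cut out by $x+\lambda y=\mu$. The only polar divisor is $\tau=0$, with residue $\pm\beta$. On it, $\mu=0$ is a tacnodal valuation. Lemmas~\ref{lm:branch} and \ref{lm:tacnode} give
\[
\gamma(y_1,y_2,y_2)+\gamma(y_2,y_1,y_1)=0 .
\]
In a graph as in (W4), the complement of the bubble is connected of genus one, so it contracts to a vertex with a loop. Hence \eqref{eq:bubble} and Lemma~\ref{lm:two} give (W4).
\end{proof}

\section{Curves with at most seven points}\label{sec:seven}
The goal of this section is the following result.

\begin{thm}\label{thm:main}
If $\bfk$ is algebraically closed and $1\le n\le7$, iterated residues give an isomorphism $\Inv^d(\sM_{3,n},\ZZ/m)\simeq\Hom(\T_d(n),\ZZ/m)$ for every $d$.
\end{thm}

Until the end of its proof, $\bfk$ is algebraically closed and $\M=\H$. So constant classes of positive degree are zero. Fix $n\le7$ and a weight $w$ of degree $d\ge4$, and extend $w$ by zero to graphs that are not rational.

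\begin{df}
Let $\Gamma$ contract to $\sfR_2$, and let $q$ be $d$ minus its number of edges. A class $\beta\in\Inv^q(\sV_\Gamma)$ \emph{represents} $w$ if $\partial_{\Gamma'}\beta=w(\Gamma')$ for every $\Gamma'$ with $d$ edges that contracts to $\Gamma$.
\end{df}

A class whose $q$-fold residues all vanish is zero. Indeed, for $q>0$ its residues vanish by induction, so it is constant by Proposition~\ref{prop:detect} and the case of genus zero, applied to one factor at a time. Hence at most one class represents $w$, and we call it $\beta_\Gamma$.

The residues of $\beta_\Gamma$ are the classes $\beta_{\Gamma'}$. By uniqueness these classes are alternating, satisfy the IHX relation, and vanish in the presence of a bubble. For $q\le0$ the class $\beta_\Gamma$ trivially exists. We construct it for elementary graphs, where $\sV_\Gamma=\sV(h,s,t)$.

\subsection{Local computations}
\begin{lm}\label{lm:collisions}
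Let $\Gamma$ be elementary, with $s+2t\ge5$ if $h=0$. Suppose that $\beta_{\Gamma'}$ exists for all its collisions $\Gamma'$. Then these classes form a cocycle on the stack of smooth curves of genus $h$ with $s$ points and $t$ pairs that are allowed to meet.
\end{lm}
\begin{proof}
Residues can occur at three kinds of points of codimension two. If two pairs coincide, or a non-reduced pair meets another marking, the graph has a bubble. If two collisions happen at different points of the curve, in any other way, there are two branches. They give the same graph with the last two edges exchanged, so they cancel. If three markings meet at one point, the three branches cancel by IHX.
\end{proof}

\begin{lm}\label{lm:transfers}
Let $\Gamma$ be elementary, and suppose that $\beta_\Gamma$ exists.
\begin{enumerate}
\item Suppose that the points $y,y'$ correspond to edges joining the main vertex to the same trivalent vertex. Fix a curve with a rational point, and the other markings. Then the corestriction of $\beta_\Gamma$ along $(y,y')\mapsto y+y'$ is zero.
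\item The class $\beta_\Gamma$ has no residue at tacnodal valuations.
\item The corestriction of $\beta_\Gamma$ along the double cover that forgets the order of two pairs $D,D'$ is zero.
\end{enumerate}
\end{lm}
\begin{proof}
(1) The collision $y=y'$ creates a bubble, so $\beta_\Gamma$ extends to $U\times U$, where $U$ is the complement of the other markings. Its corestriction is an invariant of $\Sym^2U$, whose pullback is zero by alternation. Apply Lemma~\ref{lm:order}.

(2) Lemma~\ref{lm:tacnode} applies, again because of bubbles. By Lemma~\ref{lm:order} it suffices to show that $\gamma(y_1,y_2,y_2)+\gamma(y_2,y_1,y_1)=0$. The iterated residues of degree zero of this class vanish by \eqref{eq:bubble} and (W4).

(3) Fix the curve $C$ and the other markings, and set $S=\Sym^2C$. The corestriction $\omega$ is a class on the function field of $\operatorname{Hilb}^2(S)$, and it dies on $S\times S$ by alternation. It has no residue where a pair meets a fixed marking, because the cover splits there. It has no residue where $D$ meets $D'$ by (1), and none along the exceptional divisor by (2). So it is unramified.

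The generic fiber of $\operatorname{Hilb}^2(S)\to\Pic^4(C)$ is rational. For $h=0$ it is $\operatorname{Hilb}^2(\PP^2)$. For $h=1$ it is birationally fibered in Weil restrictions of $\PP^1$ over a fiber of the $\PP^1$-bundle $\Sym^2\Pic^2(C)\to\Pic^4(C)$. So $\omega$ comes from the function field of $\Pic^4(C)$. Since $S\times S\to\Pic^4(C)$ is smooth with a section, $\omega=0$.
\end{proof}

\subsection{Genus zero}
\begin{prop}\label{prop:zero}
The class $\beta_\Gamma$ exists for every rational graph $\Gamma$.
\end{prop}
\begin{proof}
It suffices to treat elementary graphs, since the other classes are residues of $\beta_{\sfR_3}$. We use induction on $s+2t$. If $q>s+2t-3$, take $\beta_\Gamma=0$.

If $q=1$, put the first point at infinity and take $\sum w_{ij}\{x_i-x_j\}$, summing over the other points, those in the pairs included. The coefficients are unchanged by reversing a loop, and they vanish on the two halves of a loop. So this is a combination of symbols of resultants of distinct markings. It is invariant under the affine group, because $\sum w_{ij}=0$. Hence it descends to $\sV(0,s,t)$, and it represents $w$ by (W2).

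If $2\le q\le s+2t-3$, Lemma~\ref{lm:collisions} gives a cocycle on $(\PP^1)^s\times(\Sym^2\PP^1)^t$. This variety is acyclic, so the cocycle is $\partial\beta$ for a $\GL_2$-invariant $\beta$. The class $\beta$ descends to $\sV(0,s,t)$ and has the required residues along collisions. Its $q$-fold residues satisfy (W2), as in the proof of Theorem~\ref{thm:upper}. So it represents $w$ by Lemma~\ref{lm:cherry}.
\end{proof}

\subsection{Genus one}
\begin{prop}\label{prop:one}
The class $\beta_\Gamma$ exists for every elementary graph $\Gamma$ with $h=1$.
\end{prop}

Here $t\le2$ and $2s+3t\le20$. We use induction on $s+2t$, so we may assume that $\beta_{\Gamma'}$ exists for all collisions $\Gamma'$. Let $\Gamma^+$ be the rational graph obtained by adding a loop.

Let $Z$ be the variety of plane cubics $C$ with $s$ points and $t$ pairs on $C$, subject to no further condition. It is flat over $\PP^9$. It is smooth wherever at most one marking meets the singular locus of $C$, because cubics with a single marking form a projective bundle over $\PP^2$ or $\operatorname{Hilb}^2(\PP^2)$. Let $c$ be the cochain on $Z$ given by $\beta_{\Gamma^+}$ on the divisor of singular cubics and by the $\beta_{\Gamma'}$ on the collision divisors.

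\begin{lm}\label{lm:cubic}
The cochain $c$ is a cocycle.
\end{lm}
\begin{proof}
Let $\omega$ be its obstruction. It vanishes over smooth cubics by Lemma~\ref{lm:collisions}. At a point of codimension two where $C$ is integral and singular, there are four cases.
\begin{itemize}
\item The markings are disjoint and in the smooth locus; this includes the cuspidal case. There is no residue, as $\beta_{\Gamma^+}$ is an invariant of $\sV(0,s,t+1)$.
\item Two markings meet on a nodal cubic. The two branches cancel by alternation.
\item A marked point, or one point of a reduced pair, is at the node. Then $\omega$ vanishes by Lemma~\ref{lm:transfers}(1), the normalization of $C$ being $\PP^1$.
\item A pair is supported at the node. This gives a tacnodal valuation, as in the proof of Theorem~\ref{thm:upper}, and Lemma~\ref{lm:transfers}(2) applies.
\end{itemize}

So $\omega$ is supported on the loci where $C$ is the union of a line $\Lambda$ and a conic $Q$. There is one such locus for each distribution of the markings. On each of them, $\omega$ is the corestriction of a residue of $\beta_{\Gamma^+}$ along the double cover that orders $\Lambda\cap Q$. If $\Lambda$ or $Q$ is unmarked, that residue is zero, because contracting the unmarked component leads to $\sV(0,s,t+1)$. Otherwise it comes from a graph with two new parallel edges, which the involution exchanges. Thus $\omega$ dies on the double cover. Consequently, along any divisor where the cover splits, $\omega$ is unramified and specializes to zero. This applies to the divisors where a marking meets $\Lambda\cap Q$.

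Suppose first that $Q$ carries a marked point, or exactly one point of a pair. Call this point $y$. Fix a generic $Q$ with the points on it, and let $\Lambda$ vary with the points on it. The parameter space is an iterated projective bundle. Along its divisors where no marking meets $\Lambda\cap Q$, the class $\omega$ is unramified by Lemma~\ref{lm:branch}. So $\omega$ is constant on this space. It vanishes on the divisor $y\in\Lambda$, hence it is zero.

Suppose now that $Q$ carries only whole pairs, so that $x_1\in\Lambda$. Fix $\Lambda$ and all the markings generically. Let $Q$ vary in its linear system, which has dimension $\ge1$ since $t\le2$. When $Q$ breaks into two lines, the other loci through the resulting triangle have $x_1$ on the conic, so they are not in the support of $\omega$. Thus Lemma~\ref{lm:branch} again applies wherever no marking meets $\Lambda\cap Q$. So $\omega$ is constant on the linear system, and it vanishes where $x_1\in Q$.
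\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
It suffices to find $\beta\in\Inv^q(\sV(1,s,t))$ with residue $\beta_{\Gamma^+}$ along $\irr$. This takes care of the rational graphs. The value on any other graph is the residue of a degree one invariant of some $\sM_{1,N}$ along a divisor of compact type. Such an invariant has no residue along the diagonals, because these are independent in $\Pic(E^N)/m$ for an elliptic curve $E$. So it extends to the fiber power of the universal curve, and the value is zero.

If $q=1$, take $w(\Gamma^+)$ times the symbol of the discriminant. This makes sense because the discriminant is defined up to twelfth powers and $2w(\Gamma^+)=0$. From now on $q\ge2$.

Recall that a divisor in the smooth locus of an integral cubic $C$ imposes independent conditions on cubics if it has degree $\le8$, or if it has degree $9$ and is not in $|\Ocal_C(3)|$. So for $s+2t\le8$, Lemmas~\ref{lm:conf} and \ref{lm:linear}(2) apply to the part of $Z$ where the markings are disjoint. We get $c=\partial\alpha$ with $\alpha$ invariant under $\GL_3$. Embedding curves by $|3x_1|$ turns $\alpha$ into the required $\beta$.

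Assume $s+2t\ge9$, so that $s\ge5$. We now cut out one \emph{residual} marking by a line $\Lambda$. If $t=0$, we require $\Lambda\cap C=x_1+x_2+x_s$, and $x_s$ is residual. If $t\ge1$, we require $\Lambda\cap C=x_1+D_t$, and $D_t$ is residual.

\emph{Step 1: the model.} Let $B$ parametrize $\Lambda$ and the disjoint markings in $\PP^2$ other than $x_3$ and the residual one. It is acyclic. These markings form a smooth subscheme $\Xi\subset B\times\PP^2$ of length $\le8$ over $B$. The blow-up $P$ of $B\times\PP^2$ along $\Xi$ is acyclic too. After removing from $B$ a subset of codimension $\ge3$, the cubics through $\Xi$ form a projective bundle $Z_B\to B$.

For such a cubic $C$, let $\widetilde C$ be its total transform in the fiber of $P$, minus the exceptional divisor. We have $\widetilde C=C$ when $\Xi$ is a Cartier divisor on $C$. Let $Y\to Z_B$ be the total space of the curves $\widetilde C$, and let $x_3$ be the tautological point. The locus in $Y$ of smooth curves with disjoint markings is a bundle of projective frames over $\sV(1,s,t)$. The rational map from $Y$ to the smooth locus of $Z$ is defined in codimension one, so $c$ pulls back to a cochain $c_Y$.

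\emph{Step 2: $c_Y$ is a cocycle.} We work on the henselization of $Y$ at a point of codimension two. There $\widetilde C=C$, unless a reduced point of $\Xi$ is at the node of $C$. In that case $\widetilde C$ is the union of the normalization of $C$ and the exceptional line. These meet transversally at two points, and we embed the family $\widetilde C$ anew as a family of plane cubics.

At most one marking fails to extend to a relative divisor in the smooth locus of $\widetilde C$. If a marking in $\Xi$ meets the node, it is that marking, because the residual one is then cut out on $\widetilde C$ by the strict transform of $\Lambda$. If $x_3$ is at the node, it is $x_3$. If $\Lambda$ passes through the node or is a component of $C$, it is the residual marking. Two of these conditions hold together only in higher codimension, apart from $\Lambda$ passing through the node because $x_1$ or $x_2$ is there, which falls under the first case.

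The closure of the graph of that marking is proper and birational over our local scheme, and it maps to the smooth locus of $Z$. Pull $c$ back to its normalization and push forward. We get a cocycle. It equals $c_Y$, because at points of codimension one the marked curves agree, and there $c$ depends only on the marked curve.

\emph{Step 3: integration.} The variety $Y$ is of the form considered in Lemma~\ref{lm:linear}, over $P$. If $\Xi$ has length $\le7$, part (2) of that lemma gives $c_Y=\partial\alpha$.

If $\Xi$ has length $8$, then $Y\to P$ is proper and birational. Its only exceptional divisor $J$ is given by $\Xi+x_3\in|\Ocal_C(3)|$. As $P$ is acyclic, the pushforward of $c_Y$ is $\partial\alpha$ for some $\alpha$. On $Y$, the difference $\partial\alpha-c_Y$ is then a cocycle supported on $J$. The map $J\to Z_B$ is an isomorphism away from codimension two in $Z_B$. So this difference lies in $\Ar^0(Z_B,\H^{q-1})=0$.

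In both cases $\alpha$ is $\GL_3$-invariant, as in Lemma~\ref{lm:linear}, and it descends to the required $\beta$.
\end{proof}

\subsection{Genus two and three}
We state the last two steps for $n\le8$, since we need them again in Section~\ref{sec:eight}. A class $\beta\in\Inv^q(\sV(1,n,2))$ defines a cochain $c_\beta$ on $Z_1(n)$, supported on the divisor of binodal quartics. The points of codimension two at which it can have a residue are the generic points of the following loci:
\begin{enumerate}[label=(\alph*)]
\item $C$ is irreducible with three nodes;
\item $C$ has a tacnode at $p_1$;
\item $C$ is the union of a line $\Lambda$ and a cubic $G$ through $p_1$, with a given distribution of the $x_i$;
\item the second node is one of the $x_i$.
\end{enumerate}
At the other points, including those with a node and a cusp, the normalization of the binodal divisor maps to $\sV(1,n,2)$. The local equation $y^2=x^2(x-\tau)^2$ shows that (b) gives a tacnodal valuation.

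\begin{prop}\label{prop:lift}
Let $n\le8$, $q\ge2$ and $\beta\in\Inv^q(\sV(1,n,2))$. Assume that the obstruction of $c_\beta$ vanishes on the loci {\rm(a), (b), (c)}. Assume also that $\beta$ has zero corestriction along the double cover that forgets the order of the pairs. Then $\beta=\partial_{\sfR_2}\alpha$ for some $\alpha\in\Inv^{q+2}(\sM_{3,n})$.
\end{prop}
\begin{proof}
The loci (d) are copies of $Z_2(n-1)$, and each meets the others in codimension $\ge2$. By Lemmas~\ref{lm:branch} and \ref{lm:linear}(1), the obstruction is constant on each of them. It has positive degree, so it is zero, and $c_\beta$ is a cocycle.

At a point of codimension $\le1$ of $Z_1(n)$, the normalization of $C$ at $p_1$ is integral of genus two. Quartics singular at $p_1$ and passing through the $x_i$ cut on it a line bundle of degree $12-n>2$, which has no first cohomology. So the conditions are independent, and Lemma~\ref{lm:linear}(2) applies. We get an invariant $\alpha_1$ of $\sV(2,n,1)\smallsetminus\sH$ with residue $\beta$ along $\irr$, where $\sH$ is the divisor on which the pair is canonical.

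Let $\rho$ be the residue of $\alpha_1$ along $\sH$. The closure of $\sH$ is transversal to $\irr$, and $\beta$ has no residue along the intersection. So $\rho$ has no residue along $\irr$. Pull $\rho$ back to the variety of equations
\[
y^2+a(x)y=f(x),\qquad \deg a\le g+1,\quad \deg f\le 2g+2,
\]
with $g=2$, together with $n$ distinct affine points on the curve; the pair is the one at infinity. As $n\le8$, this is an affine bundle over the complement of a subset of codimension two in $\Aff^{2n}$. Its only divisor that does not map to $\sH$ consists of one-nodal curves. Hence $\rho$ is constant, so it is zero, and $\alpha_1\in\Inv^{q+1}(\sV(2,n,1))$.

Now repeat the argument on $Z_0(n)$, with the cochain given by $\alpha_1$ on the divisor of singular quartics. There is no residue at cuspidal quartics. At binodal quartics the obstruction is the corestriction of $\beta$, which is zero. The loci where some $x_i$ is a node are copies of $Z_1(n-1)$, and they are treated like (d). The points impose independent conditions in codimension one, because $16-n>4$. We get an invariant $\alpha$ of the non-hyperelliptic locus of $\sM_{3,n}$ with residue $\alpha_1$. The previous paragraph, with $g=3$, shows that it extends to $\sM_{3,n}$.
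\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Injectivity follows from Theorem~\ref{thm:upper}, as $\H^q(\bfk)=0$ for $q\neq0$. Surjectivity is clear for $d\le1$. For $d=2,3$ we have $\T_d(n)=\ZZ/2$. The mod $2$ classes $\widetilde w_2$ and $f_3$ of \eqref{eq:DL} are non-zero, so their iterated residues are non-zero. For $m$ even we multiply them by $m/2$.

For $d\ge4$ we apply Proposition~\ref{prop:lift} to $\beta=\beta_{\sfR_2}$, which exists by Proposition~\ref{prop:one}. Lemma~\ref{lm:transfers}(3) for $\sfR_2$ gives the hypothesis on the corestriction. The obstruction $\omega$ vanishes on (a) by Lemma~\ref{lm:transfers}(3) for $\sfR_3$, and on (b) by Lemma~\ref{lm:transfers}(2).

On a locus (c), by alternation, $\omega$ dies on the double cover that orders the two points of $\Lambda\cap G$ other than $p_1$. Fix $\Lambda$ and all the points generically. Let $G$ vary in its linear system, which has dimension $\ge8-n\ge1$. In codimension one $G$ remains irreducible. So $\omega$ is unramified by Lemma~\ref{lm:branch}, except possibly where $G$ passes through some $x_i\in\Lambda$. There the cover splits, so $\omega$ is unramified as well. Hence $\omega$ is constant on the linear system. It vanishes on the hyperplane where $G$ is tangent to $\Lambda$ at $p_1$, because the cover splits there too.

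We obtain $\alpha$ with $\partial_{\sfR_2}\alpha=\beta_{\sfR_2}$, and its weight is $w$.
\end{proof}

\subsection{Applications}
The base field is again arbitrary, of characteristic not $2$.

\begin{cor}\label{cor:one}
If $\M$ is annihilated by $2$, then $\Inv^\bullet(\sM_{3,1},\M)=\M^\bullet(\bfk)\langle1,\widetilde w_2,f_3,\widetilde w_4,\widetilde w_6\rangle$.
\end{cor}
\begin{proof}
The five mod $2$ classes are non-zero over $\overline\bfk$ by \eqref{eq:DL}, so their images in $\Hom(\T_d(1),\ZZ/2)$ are non-zero. By Lemma~\ref{lm:Tone}, their multiples fill up all the groups $\Hom(\T_d(1),\M(\bfk))$. Apply Theorem~\ref{thm:upper}.
\end{proof}

\begin{cor}\label{cor:free}
Let $1\le n\le7$ and let $\ell$ be a prime different from the characteristic. There is a finite extension $\bfk_0$ of the prime field with the following property. For every $\bfk\supset\bfk_0$ and every $\M$ annihilated by $\ell$, the $\M^\bullet(\bfk)$-module $\Inv^\bullet(\sM_{3,n},\M)$ is free, with $\dim\T_d(n)/\ell$ generators in degree $d$.
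\end{cor}
\begin{proof}
Take a basis of the mod $\ell$ invariants over the algebraic closure of the prime field. It is finite, so it is defined and unramified over some $\bfk_0$. By Theorem~\ref{thm:main}, its weights form bases of the groups $\Hom(\T_d(n),\ZZ/\ell)$. Apply Theorem~\ref{thm:upper}.
\end{proof}

\begin{cor}\label{cor:real}
Let $\bfk$ be algebraically closed. For $n=2,\dots,7$ the dimension of $\Inv^\bullet(\sM_{3,n},\ZZ/2)$ is at least $9$, $19$, $56$, $220$, $1133$, $7092$ respectively.
\end{cor}
\begin{proof}
The dimension is $\sum_d\dim\T_d(n)/2$. By Theorem~\ref{thm:upper} over $\RR$, this bounds the dimension of $\Inv^j(\sM_{3,n,\RR},\ZZ/2)$ for every $j$. Let $X\subset\sM_{3,n,\RR}$ be the locus without automorphisms, whose complement has codimension $\ge2$. For a smooth real variety $X$ and $j>\dim X$, the dimension of $\Inv^j(X,\ZZ/2)$ is the number of connected components of $X(\RR)$ \cite{CTP}.

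A real curve of genus three with real points is either separating, with $2$ or $4$ ovals, or non-separating, with $1$, $2$ or $3$ ovals. Record this type, the partition of the marked points among the ovals, and their cyclic orders. The orders are taken up to reversing all ovals at once in the separating case, and up to reversing each oval in the other case. These data are locally constant on $X(\RR)$, and all of them occur. Counting them gives the stated numbers. For example, for $n=7$ the five types contribute $1242+2474+360+1137+1879$.
\end{proof}

\section{Curves with at least eight points}\label{sec:eight}
We now prove that the range of Theorem~\ref{thm:main} is optimal.

\begin{thm}\label{thm:infinite}
Let $\bfk$ be algebraically closed of characteristic zero. For every prime $\ell$ and every $n\ge8$, the group $\Inv^{14}(\sM_{3,n},\ZZ/\ell)$ is infinite.
\end{thm}

Extensions of algebraically closed fields are injective on invariants, so we take $\bfk=\overline\QQ$. We trivialize Tate twists when they play no role. In this section $\H^i(X,-)$ denotes \'etale cohomology.

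\subsection{Non-vanishing at the generic point}
Let $X$ be smooth, proper and connected over $\overline\QQ\subset\mathbb C_\ell$. The Hodge--Tate spectral sequence degenerates, so its edge map
\[
{\rm HT}\colon\H^i(X,\ZZ_\ell)\otimes\mathbb C_\ell\longrightarrow\H^0(X_{\mathbb C_\ell},\Omega^i)
\]
is surjective; see \cite[Corollary 1.8]{Sz1} and \cite[Section 3]{Sz2}. It commutes with automorphisms of $X$.

\begin{lm}\label{lm:HT}
If $v\in\H^i(X,\ZZ_\ell)$ and ${\rm HT}(v)\ne0$, then the image of $v$ in $\H^i(\overline\QQ(X),\ZZ/\ell^r)$ is non-zero for all large $r$.
\end{lm}
\begin{proof}
Let $R=\Ocal_{\mathbb C_\ell}\langle T_1^{\pm1},\dots,T_N^{\pm1}\rangle$, with $N=\dim X$. Inside a small polydisc of the analytification of $X$ there is an open affinoid $U$ with ring $R[1/\ell]$. For $f\in R$ of Gauss norm one, let $R_f=R\langle1/f\rangle$, with affinoid $U_f\subset U$. Let $R_{f,\infty}$ be obtained by adjoining all $\ell$-power roots of the $T_j$ and completing. The group $\Sigma=\ZZ_\ell^N$ acts on it, and $R_f$ is an equivariant direct summand.

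We use the following facts, from \cite[Lemmas 4.10, 5.5, 5.6]{Sz1} and \cite[Proposition 3.23]{Sz2}. The map from $\H^i_{\rm cont}(\Sigma,R_{f,\infty})$ to the pro-\'etale cohomology $\H^i(U_f,\widehat\Ocal^+)$ has kernel and cokernel killed by $\ell$, and the same holds modulo $\ell^r$. After inverting $\ell$, only the summand $\H^i_{\rm cont}(\Sigma,R_f)=\bigwedge^iR_f^N$ survives. It is identified with $\Omega^i(U_f)$, and this identification computes ${\rm HT}$.

So $\ell v$ comes from a class $\eta\in\H^i_{\rm cont}(\Sigma,R_{1,\infty})$. Its component $\eta_0\in\bigwedge^iR^N$ is non-zero, because a non-zero algebraic form has non-zero restriction to $U$.

Suppose that $v$ vanishes modulo $\ell^r$ on a dense Zariski open subset. This subset contains some $U_f$, so $\ell\eta_0$ is zero in $\bigwedge^i(R_f/\ell^r)^N$. The map $R\to R_f$ preserves the Gauss norm, so $\ell\eta_0$ is divisible by $\ell^r$ in $\bigwedge^iR^N$. This fails for large $r$.
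\end{proof}

\subsection{The Kuga--Sato variety of weight twelve}
Let $\sE\to\sM_{1,1}$ be the universal curve. Its fiber power $\sE^{10}$ parametrizes curves of genus one with eleven points, not necessarily distinct. So $S_{11}$ acts on it.

\begin{prop}\label{prop:KS}
Let $A_r\subset\Inv^{11}(\sE^{10},\ZZ/\ell^r)$ be the subgroup on which $S_{11}$ acts by the sign. Then $4A_r$ is infinite for some $r$.
\end{prop}
\begin{proof}
Let $Y$ be the affine modular curve of full level three over $\QQ(\zeta_3)$. Let $\pi\colon X\to Y$ be the tenth fiber power of its universal curve $E$. Then $\sE^{10}=[X/G]$ with $G={\rm SL}_2(\mathbb F_3)$. Set
\[
\varepsilon=\sum_{\sigma\in S_{11}}\operatorname{sgn}(\sigma)\sigma,\qquad e=\varepsilon\sum_{g\in G}g .
\]
Let $\cL$ be the lisse sheaf with stalks $\H^1(E_y,\ZZ_\ell)$, and let $\cS=\Sym^{10}\cL\otimes\QQ_\ell$. By the K\"unneth formula $\varepsilon R\pi_*\QQ_\ell=\cS[-10]$, see \cite{CF}. Hence $\varepsilon\H^{11}(X_{\overline\QQ},\QQ_\ell)=\H^1(Y_{\overline\QQ},\cS)$.

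The elements of $e\Inv^{11}(X_{\overline\QQ},\ZZ/\ell^r)$ are pullbacks of elements of $A_r$, obtained by corestriction. So it suffices to show that
\[
I_r=4e\Inv^{11}(X_{\overline\QQ},\ZZ/\ell^r)
\]
is infinite for some $r$.

\emph{Step 1: a cuspidal class.} Let $\overline X$ be a smooth equivariant compactification of $X$. The cusp form of weight $12$ gives a holomorphic form $\Delta(\tau)\,d\tau\,dz_1\cdots dz_{10}$ on $\overline X$. It is $G$-invariant and $S_{11}$ acts on it by the sign. So there is $v\in e\H^{11}(\overline X_{\overline\QQ},\ZZ_\ell)$ with ${\rm HT}(v)\ne0$. Its restriction to $X$ lies in the image of $\H^1_c(Y_{\overline\QQ},\cS)\to\H^1(Y_{\overline\QQ},\cS)$, because $v$ has weight $11$ and the cokernel of this map has weight $22$.

\emph{Step 2: monodromy.} The Gysin sequences of the fibers $X_y\subset X$ form an exact sequence of lisse sheaves on $Y$,
\[
R^9\pi_*\ZZ_\ell(-1)\to\H^{11}(X_{\overline\QQ},\ZZ_\ell)\to\cF\to R^{10}\pi_*\ZZ_\ell(-1)\to\H^{12}(X_{\overline\QQ},\ZZ_\ell),
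\]
where $\cF_y=\H^{11}((X\smallsetminus X_y)_{\overline\QQ},\ZZ_\ell)$. The map $\varepsilon\colon\cL^{\otimes10}\to R^{10}\pi_*\ZZ_\ell$ factors through an embedding of the quotient $\Sym^{10}\cL$. A non-zero multiple of this embedding lands in the kernel of the last arrow, since $\cS$ has no geometrically constant quotient. Pulling back, we get a subsheaf $\cF'\subset\cF$ and an extension
\[
0\longrightarrow W\longrightarrow\cF'\longrightarrow\Sym^{10}\cL(-1)\longrightarrow0,
\]
with $W$ a quotient of $\H^{11}(X_{\overline\QQ},\ZZ_\ell)$.

Over $\overline\QQ$ and with rational coefficients, the class of this extension lies in
\[
\H^1(Y_{\overline\QQ},\cS^\vee(1))\otimes W=\Hom(\H^1_c(Y_{\overline\QQ},\cS),W\otimes\QQ_\ell).
\]
It is given by the class of the diagonal of $Y\times Y$. So up to sign it is the natural map, and its image contains $v$.

Let $\Pi$ be the geometric monodromy group of $\cF'\oplus\cL$, and let $\Pi_0$ be the kernel of its action on $\cL$. Then $\Pi/\Pi_0$ is open in ${\rm SL}_2(\ZZ_\ell)$, and $\Pi_0$ is a $\Pi$-stable submodule of $\Hom(\Sym^{10}\cL_y,W)$. As $\cS$ is absolutely irreducible, $\Pi_0\otimes\QQ_\ell=\Hom(\cS_y,W')$ for a subspace $W'\subset W\otimes\QQ_\ell$. Modulo $W'$, the rational extension is a representation of $\Pi/\Pi_0$. It splits, since the Lie algebra of this group is semisimple. Therefore $v\in W'$.

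Choose a basis $\xi_1,\xi_2$ of $\cL_y$, and let $\phi\colon\Sym^{10}\cL_y\to\ZZ_\ell$ be the coefficient of $\xi_1^5\xi_2^5$. We have shown that, for some integer $b\ne0$, the group $\Pi_0$ contains the element $u$ that acts on $\cF'_y$ by
\begin{equation}\label{eq:u}
u(z)=z+b\,\phi(\bar z)\,v,
\end{equation}
where $\bar z$ is the image of $z$ in $\Sym^{10}\cL_y$. The conjugates of $u$ have the same form, for other bases. Since $ev$ is a non-zero multiple of $v$, Lemma~\ref{lm:HT} gives $r$ such that $4b\,ev\ne0$ in $\H^{11}(\overline\QQ(X),\ZZ/\ell^r)$.

\emph{Step 3: a special fiber.} Suppose that $I_r$ is finite. Then it is fixed by $\operatorname{Gal}(\overline\QQ/L)$ for some number field $L$ containing $\mu_{3\ell^r}$. Enlarging $L$, we may assume that the Galois cover of $Y_L$ defined by $(\cF'\oplus\cL)/\ell^r$ is geometrically connected.

Choose an unramified prime of $L$ at which this cover extends to a finite \'etale cover with geometrically connected special fiber. By Chebotarev's theorem for curves over finite fields, infinitely many closed points of the reduction of $Y$ have Frobenius conjugate to $u$ modulo $\ell^r$. Choose an ordinary one, and let $y$ be its canonical lift over the Witt vectors. Then $E_y$ has complex multiplication, and $y$ is algebraic. A Frobenius element $\sigma\in\operatorname{Gal}(\overline\QQ/L(y))$ acts on $\cF'_y/\ell^r$ by \eqref{eq:u}, for a suitable basis.

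The module $\operatorname{End}(E_{y,\overline\QQ})\otimes\ZZ_\ell$ is a saturated submodule of rank two of $\cL_y\otimes\cL_y$, spanned by classes of divisors on $E_y^2$. The identity generates the kernel of $\cL_y\otimes\cL_y\to\Sym^2\cL_y$. So this module contains a class $\theta$ whose image in $\Sym^2\cL_y$ has a unit coefficient. Then $\phi(\theta\mu)$ is a unit for one of $\mu=\xi_1^3\xi_2^5$, $\xi_1^4\xi_2^4$, $\xi_1^5\xi_2^3$.

Let $z\in\cF'_y$ lift $\theta\mu$. Its residue along $X_y$ is a multiple of $\varepsilon(\theta\otimes\mu)$, which is supported on a divisor of $X_y$. Hence the image of $z$ in $\H^{11}(\overline\QQ(X),\ZZ/\ell^r)$ is unramified on $X$. So $4ez$ lies in $I_r$ and is fixed by $\sigma$. But $\sigma(4ez)-4ez=\phi(\theta\mu)\cdot4b\,ev\neq0$, a contradiction.
\end{proof}

\subsection{From genus one to genus three}
\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
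For $n\ge1$ the pullback to $\sM_{3,n+1}$ is injective, because the generic $n$-pointed curve has a rational point. So we may take $n=8$. By the norm residue theorem, the cycle module ${\rm K}^{\rm Mil}/\ell^r$ over $\overline\QQ$ is an iterated extension of copies of ${\rm K}^{\rm Mil}/\ell$. As $\Ar^0$ is left exact, it suffices to treat $m=\ell^r$, with $r$ as in Proposition~\ref{prop:KS}. Note that $\sV(0,8,3)$ and $\sE^9$ have finitely many invariants. For $\sE^9$ this follows from Proposition~\ref{prop:detect}, applied to its open substack $\sM_{1,10}$.

Let $\sQ$ be the stack of smooth curves of genus one with eight points and two pairs $D,D'$, all allowed to meet. Let $\sD\subset\sQ$ be the divisor where $D$ meets $D'$. Its normalization is $j\colon\sE^{10}\to\sD$, given by $D=y_1+y_2$ and $D'=y_1+y_3$. Every $\gamma\in2A_r$ gives a cocycle $j_*\gamma$ on $\sQ$. Such a $\gamma$ restricts to zero wherever two of the eleven points coincide, because there an element of $A_r$ equals its opposite.

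Replacing $D,D'$ by their line bundles makes $\sQ$ a product of two $\PP^1$-bundles over $\sE^9$. Hence
\[
\Ar^1(\sQ,\H^{12})=\Ar^1(\sE^9,\H^{12})\oplus\Inv^{11}(\sE^9)^{\oplus2}.
\]
For $\gamma$ in a subgroup of finite index of $2A_r$, the class of $j_*\gamma$ lies in the first summand. It is then detected on the section defined by $x_1\in D$ and $x_2\in D'$. This section is not contained in $\sD$, and the generic points of its intersection with $\sD$ are smooth points of $\sD$. At those points $x_1$ equals $y_1$ or $y_2$. So $j_*\gamma$ pulls back to zero. Therefore $\gamma$ is the residue of some $\beta\in\Inv^{12}(\sQ\smallsetminus\sD)$.

Consider the group of all $\beta$ obtained in this way, and let $\iota$ exchange $D$ and $D'$. The class $\beta+\iota^*\beta$ has no residue along $\sD$, so it lies in the finite group $\Inv(\sQ)=\Inv(\sE^9)$. The residue of $\beta$ along $\irr$ lies in the finite group $\Inv(\sV(0,8,3))$. Passing to a subgroup of finite index, we may assume that both vanish.

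We claim that $2\beta$ then satisfies the hypotheses of Proposition~\ref{prop:lift}. Its corestriction is that of $\beta+\iota^*\beta$, which is zero. On the locus (a) there is no residue. On (b) there is none by Lemma~\ref{lm:tacnode}, because $\gamma(y_1,y_2,y_2)=0$.

On a locus (c), normalize $p_1$ and a second node, and contract $\Lambda$. This gives a map to $\sQ$ that lands in the smooth locus of $\sD$, with $\{y_1,y_2,y_3\}=\Lambda\cap G$ and $x_i=y_1$ for all $x_i\in\Lambda$. The residue of $\beta$ is a multiple of the value of $\gamma$ at this point. It is zero if some $x_i$ lies on $\Lambda$. Otherwise it changes sign when the two nodes other than $p_1$ are exchanged, so its corestriction is killed by $2$. This proves the claim.

Thus each such $2\gamma$ is an iterated residue of an element of $\Inv^{14}(\sM_{3,8},\ZZ/\ell^r)$. These classes form a subgroup of finite index of the infinite group $4A_r$.
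\end{proof}

\end{document}
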